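# Alexander and Thurston norms of pure braids

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 Statement of results

McMullen proposed proving that the Gassner representation is faithful by comparing the Alexander and Thurston norms of a fibered 3-manifold. Dunfield showed that these norms can disagree. However, his examples have first Betti number 2, and McMullen's argument uses only mapping tori of pure braids, whose Betti numbers are larger. Here I show that the comparison fails for pure braids too, on any number $n\ge4$ of strands. For $n\geq 8$, even the weak form of it that the argument needs is false: the Alexander polynomial of a pseudo-Anosov pure braid can omit about a third of its variables.

I do not decide whether the Gassner representation is faithful. Section 4.1 gives a property of the examples that would imply it is not.

I will first recall the two norms. Let $M$ be a compact orientable 3-manifold with toral boundary and $b_1(M)\ge2$. The *Alexander norm* $\|\phi\|_A$ of $\phi\in H^1(M,\mathbb R)$ is the length of the image under $\phi$ of the Newton polytope of the Alexander polynomial $\Delta_M$. The *Thurston norm* $\|\phi\|_T$ measures the least complexity of a surface dual to $\phi$. Both are seminorms with polyhedral unit balls. The classes represented by nonsingular closed 1-forms make up the open cones over certain top-dimensional faces of the Thurston ball, the *fibered faces* [Th1].

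**1.2 Theorem (McMullen [McM]).** *One has $\|\phi\|_A\le\|\phi\|_T$, with equality on the cones over the fibered faces.*

Let $\gamma$ be an element of the pure braid group $P_n$. Its mapping torus $M_\gamma$ is the exterior of the closed braid together with its axis. The meridians $t_1,\dots,t_n$ of the strands and the meridian $w$ of the axis form a basis of $H_1(M_\gamma)$. The fibration by punctured discs has class $\psi$, where $\psi(w)=1$ and $\psi(t_i)=0$. Let $F_T$ be its fibered face. By Theorem 1.2, $F_T$ lies in a face $F_A$ of the Alexander ball.

For general fibered manifolds, Dunfield asked whether these two faces coincide, and answered no [Dun]. The case relevant to the Gassner representation is:

**Question B for pure braids.** *Is $F_T=F_A$ for every $\gamma\in P_n$?*

When $\gamma$ is pseudo-Anosov, $M_\gamma$ is hyperbolic [Th2], so its Thurston norm is nondegenerate and $F_T$ is compact. A yes answer would therefore give a yes answer to the following weaker question.

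**Question C.** *Is the Alexander norm of $M_\gamma$ nondegenerate for every pseudo-Anosov $\gamma\in P_n$?*

This is all that McMullen's argument requires. A nontrivial Gassner kernel would contain a pseudo-Anosov braid [Lon], and that braid would have Alexander polynomial $(w-1)^{n-1}$, whose norm is degenerate.

**Answer.** *The answer to both questions is no.*

**1.3 Theorem.** *Let $n\ge8$ and $k=\lfloor (n-5)/3\rfloor$. There are $k$ strands and a subgroup $\Gamma<P_n$ containing pseudo-Anosov braids such that, for every $\gamma\in\Gamma$, the polynomial $\Delta_{M_\gamma}$ involves none of the variables of those strands. In particular, there is a pure $n$-braid with hyperbolic mapping torus whose Alexander norm vanishes on a $k$-dimensional subspace.*

**1.4 Theorem.** *For every $n\ge4$ there is a pure $n$-braid with $F_T\ne F_A$.*

Bharathram, Birman and Brendle have recently announced that the Burau representation of $B_4$ is faithful [BBB], which implies that the Gassner representation of $P_4$ is faithful. So Question B fails even where the conclusion it was meant to deliver holds.

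### 1.5 Where the cancellation comes from

Moody, Long–Paton and Bigelow found elements of the Burau kernel by constructing two arcs whose intersection points cancel algebraically [Moo, LP, Big]. Dunfield built his braids from such elements, and I borrow his use of hyperbolicity to avoid computing the Thurston norm. These cancellations use the fact that different strands carry the same variable. That is unavailable for the Gassner representation.

The substitute is to use one strand twice. I will construct two arcs that wind around the same four strands in different ways. Their intersection pairing splits into two parts, and one part is a difference of two equal products. The other part does not vanish, which is why no kernel element results. But an additional strand can be wound so that its variable multiplies only the vanishing part. That strand is then topologically essential and algebraically invisible.

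### 1.6 Outline of rest of paper

Section 2 sets up the Gassner representation in a form suited to hand calculation. Section 3 constructs the two arcs, and Section 4 uses them to prove Theorem 1.3. Section 5 proves Theorem 1.4 with a specific braid and does not depend on Sections 3 and 4.

## 2 The Gassner representation

### 2.1 The crossing rule

Give each strand its own variable, and use the same letter for both. Let $K$ be the field of rational functions in these variables, with the involution $f\mapsto\bar f$ that inverts them all. Braids are read from left to right and may permute the strands. In a generator $\sigma_i$, the left strand passes in front.

A braid acts on vectors $W$ having one entry $W_x\in K$ for each strand $x$. When $x$ passes in front of $y$ moving right,
$$W_x\mapsto yW_x,\qquad W_y\mapsto W_y+(1-y)W_x. \tag{1}$$
When $x$ passes in front of $y$ moving left, the rule is the same with $y^{-1}$ in place of $y$. This is the multivariable form of Jones's bowling rule [Jon].

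The rule preserves the sum of the entries. Let $V$ be the space of vectors with sum zero. For pure $\gamma$, the resulting automorphism $G(\gamma)$ of $V$ is the reduced Gassner matrix. Morton's formula [Mor] says that, up to a unit,
$$\Delta_{M_\gamma}=\det\big(w-G(\gamma)\big). \tag{2}$$
Conventions that invert $w$, or all the strand variables, make no difference below.

Two consequences of (1) will be used repeatedly.

* Call $x$ *idle* if $W_x=0$. An idle strand can be moved anywhere, by passing in front of the others, without changing $W$.
* Suppose some adjacent strands move together as a cable. Then the sum of their entries obeys (1) for a single strand whose variable is the product of theirs.

### 2.2 The invariant form

The Gassner representation is known to be unitary; see [Abd]. I need the following explicit form, where $x<y$ means that $x$ is currently to the left of $y$:
$$\langle W,W'\rangle=\sum_x\frac{W_x\overline{W'_x}}{1-x}+\sum_{x<y}W_x\overline{W'_y}. \tag{3}$$

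**2.3 Lemma.** *Braids preserve the form (3). On $V$ it satisfies $\langle W,W'\rangle=-\overline{\langle W',W\rangle}$.*

*Proof.* Consider the crossing (1). The terms of (3) involving other strands depend on the entries at $x$ and $y$ only through their sums, and so do not change. The term with denominator $1-x$ is also unchanged. After the crossing, the remaining two terms are
$$\frac{\big(W_y+(1-y)W_x\big)\big(\overline{W'_y}+(1-\bar y)\overline{W'_x}\big)}{1-y}+\big(W_y+(1-y)W_x\big)\,\bar y\,\overline{W'_x}.$$
Since $(1-\bar y)/(1-y)=-\bar y$, this equals $W_y\overline{W'_y}/(1-y)+W_x\overline{W'_y}$, as required.

Finally, $1/(1-x)+1/(1-\bar x)=1$. So $\langle W,W'\rangle+\overline{\langle W',W\rangle}=(\sum W_x)(\sum\overline{W'_x})$, which vanishes on $V$. ∎

### 2.4 Arcs and roots

Suppose $x$ is immediately to the left of $y$, and let $e$ be the vector with $e_x=1$, $e_y=-1$ and all other entries zero. Applying (1) twice shows that the full twist of $x$ and $y$ is
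$$W\mapsto W-(1-x)(1-y)\langle W,e\rangle e.$$
It multiplies $e$ by $xy$.

Every embedded arc $\alpha$ joining two different punctures is the image of such a straight segment under some braid $g$. Call $a=ge$ a *root* of $\alpha$, and let $T_\alpha$ be the full twist along $\alpha$. By Lemma 2.3,
$$G(T_\alpha^m)W=W+\kappa\langle W,a\rangle a, \tag{4}$$
where $\kappa$ depends only on $m$ and the two endpoint variables. In particular, $\alpha$ determines $a$ up to a scalar.

An arc inside a round subdisc has its root supported on the strands of that subdisc. Disjoint arcs have orthogonal roots, since one braid makes both of them straight. Consequently, a pure braid supported in a subdisc disjoint from $\alpha$ fixes $a$, because it is a product of twists along arcs in that subdisc.

**2.5 Lemma.** *Let $\alpha_1,\dots,\alpha_r$ and $\alpha'_1,\dots,\alpha'_r$ be arcs such that $\alpha_i$ and $\alpha_i'$ have the same endpoints. Suppose their roots satisfy $\langle a_i,a_j\rangle=\langle a'_i,a'_j\rangle$ for all $i,j$. Then any word in the $T_{\alpha_i}$ has the same Gassner characteristic polynomial as the corresponding word in the $T_{\alpha'_i}$.*

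*Proof.* Expand a product of operators of the form (4). Its trace is a polynomial in the scalars $\kappa$ and the pairings $\langle a_i,a_j\rangle$. So corresponding words, and all their powers, have equal traces. ∎

## 3 Two arcs and an invisible strand

Throughout this section, the disc $D$ has punctures $s,u,v$ in that order, followed by a round subdisc $Y$. The punctures in $Y$ include $z,y_1,y_2,y_3,y_4$, and there may be others. Let $D'$ be the round subdisc containing every puncture except $s$. Let
$$P=\sigma_1\sigma_2^2\sigma_1,$$
the braid that takes $s$ once around $u$ and $v$.

A family of arcs *fills* a punctured disc if every essential, non-peripheral simple closed curve in the disc meets one of them essentially. Fix a finite family $\mathcal Y$ of arcs in $Y$ that fills $Y$.

**3.1 Proposition.** *There are arcs $\alpha$ and $\beta$ in $D'$, with roots $a$ and $b$, such that*

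1. *$\langle Pa,b\rangle=\langle a,b\rangle$, and*
2. *$P(\alpha)$, $\beta$ and $\mathcal Y$ together fill $D$.*

The arcs come from the next lemma. Put $F=\prod_{i=1}^4(1-y_i)$.

**3.2 Lemma.** *In $D'$ there are arcs $\alpha$ from $v$ to $z$ and $\beta$ from $u$ to $z$ whose roots satisfy*
$$\frac{a_u}{a_v}=-(1-u^{-1})F,\qquad \frac{b_v}{b_u}=(v-1)(1-\bar F).$$

*Proof.* Suppose a strand $x$ is immediately to the left of $v$, and put $r=W_x/W_v$. There are two ways to replace $x$ by an idle strand $y$, leaving $x$ to the right of $v$.

**Move I.** Bring $y$ to the immediate left of $x$. Pass $x$ leftward in front of $y$, so that $W_y=(1-y^{-1})W_x$. Now pass $y$, and then $v$, leftward in front of $x$. This multiplies both $W_y$ and $W_v$ by $x^{-1}$. The new ratio is
$$W_y/W_v=(1-y^{-1})\,r.$$

**Move II.** Bring $y$ between $x$ and $v$. Pass $x$ rightward in front of $y$, so that $W_y=(1-y)W_x$. Then pass $v$ leftward in front of $x$. The new ratio is
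$$W_y/W_v=x(1-y)\,r.$$

To construct $\alpha$, start with the root of a straight segment from $z$ to $v$, so that $r=-1$. Make the replacements
$$z\to y_1\to y_2\to y_3\to y_4\to u$$
using moves I, II, I, II, I. The final ratio is
$$-(1-y_1^{-1})\,y_1(1-y_2)\,(1-y_3^{-1})\,y_3(1-y_4)\,(1-u^{-1})=-(1-u^{-1})F.$$
Move any unused strands of $Y$ to the right, and braid the strands of $Y$ into their standard order. This does not change $W_u$ or $W_v$. The image of the segment is $\alpha$.

To construct $\beta$, exchange the roles of $u$ and $v$ and use move I all five times. This ends with $v$ to the left of $u$, and with $W_v/W_u=-(1-v^{-1})\bar F$. Now pass $u$ leftward in front of $v$. The ratio $W_v/W_u$ becomes $v(1-v^{-1})(1-\bar F)$. Finish as before. ∎

*Proof of Proposition 3.1.* Since $a_s=0$, the first two crossings of $P$ do not change $a$. In the last two, $v$ and $u$ pass rightward in front of $s$. So $Pa$ has entries
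$$(1-s)(a_u+a_v),\qquad sa_u,\qquad sa_v \tag{5}$$
at $s,u,v$, and agrees with $a$ on $Y$.

The entry at $s$ contributes nothing to $\langle Pa,b\rangle$, because $b_s=0$ and $b$ has sum zero. Hence $\langle Pa,b\rangle-\langle a,b\rangle=(s-1)Q$, where $Q$ collects the terms of (3) containing $a_u$ or $a_v$. Using again that $b$ has sum zero,
$$Q=a_u\bar b_u\frac{u}{1-u}+a_v\bar b_v\frac{v}{1-v}-a_v\bar b_u .$$
By Lemma 3.2,
$$\frac{Q}{a_v\bar b_u}=F+(1-F)-1=0.$$
This proves part 1.

For part 2, I will first show that $\alpha$ and $\mathcal Y$ fill $D'$. Suppose an essential, non-peripheral curve $c\subset D'$ misses them all. Then $c$ can be isotoped off $Y$. It does not separate $v$ from $Y$, since $\alpha$ joins them. So it encloses exactly $v$ and $Y$.

Thus $c=g(c_0)$, where $c_0$ is the round curve about $v$ and $Y$, and $g$ is a pure braid in which $Y$ moves as a cable. The root of $g^{-1}(\alpha)$ vanishes at $u$. So its entry at $u$, its entry at $v$, and the sum of its entries on $Y$ form a multiple of $(0,1,-1)$. By the cable rule, $a_u/a_v$ is a rational function of $u$, $v$ and the product of all the variables in $Y$. This is impossible, since $a_u/a_v$ depends on $y_1$ but not on $z$.

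The same argument, with $u$ and $v$ exchanged, shows that $\beta$ and $\mathcal Y$ fill $D'$. Since $P$ fixes $Y$, it also follows that $P(\alpha)$ and $\mathcal Y$ fill $P(D')$.

The complement of $D'$ in $D$ is a pair of pants. So an essential, non-peripheral curve in $D$ that misses $P(\alpha)$, $\beta$ and $\mathcal Y$ would be isotopic to both $\partial D'$ and $P(\partial D')$. Then $P(\alpha)$ could be isotoped into $D'$, and its root would vanish at $s$. By (5) it does not, since $a_u/a_v\neq-1$. ∎

## 4 Hyperbolic examples with degenerate Alexander norm

*Proof of Theorem 1.3.* In the $n$-punctured disc, choose disjoint subdiscs $Y,Z_1,\dots,Z_k$. Each $Z_i$ contains three punctures $s_i,u_i,v_i$, and $Y$ contains the remaining $n-3k\ge5$. Join the $Z_i$ to $Y$ by disjoint bands, and let $D_i$ be the union of $Y$, $Z_i$ and the $i$th band. The union of the $D_i$ is isotopic to the whole disc.

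Identify $D_i$ with the disc $D$ of Section 3, so that $Z_i$ is the round subdisc about $s,u,v$. This gives a subdisc $D_i'$, arcs $\alpha_i$ and $\beta_i$, and a braid $P_i$ supported in $Z_i$. The $D'_i$ can be taken to meet pairwise in $Y$, so that their union is a disc containing none of the $s_i$. By Lemma 2.3, the pairings in Proposition 3.1 can be computed after making $D_i$ round, so that proposition applies to each $D_i$.

Fix a family $\mathcal Y$ filling $Y$, and consider the two families
$$\mathcal A=\{P_i(\alpha_i),\ \beta_i\}_{i\le k}\cup\mathcal Y,\qquad \mathcal A_0=\{\alpha_i,\ \beta_i\}_{i\le k}\cup\mathcal Y .$$
Let $\Gamma$ be the group generated by the twists along the arcs of $\mathcal A$.

Pass from $\mathcal A_0$ to $\mathcal A$ by replacing the $\alpha_i$ one at a time. Replacing the root $a_i$ by $P_ia_i$ changes none of the pairings:

* its pairing with itself is unchanged by Lemma 2.3;
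* its pairings with $b_i$, in either order, are unchanged by Proposition 3.1 and Lemma 2.3;
* every other arc is disjoint from $Z_i$, so its root is fixed by $P_i$, and Lemma 2.3 applies again.

By Lemma 2.5, each $\gamma\in\Gamma$ has the same characteristic polynomial as the corresponding word $\gamma_0$ in the twists along $\mathcal A_0$. The braid $\gamma_0$ is supported in the disc $\bigcup D'_i$. After conjugating to make this disc round, no strand $s_i$ takes part in any crossing. By (2), $\Delta_{M_\gamma}$ involves none of the variables $s_i$.

It remains to find a pseudo-Anosov element. By Proposition 3.1, the arcs of $\mathcal A$ lying in $D_i$ fill $D_i$, so $\mathcal A$ fills the whole disc. If $\Gamma$ preserved an essential multicurve, a power of each generating twist would fix each component. That component would then miss every arc of $\mathcal A$, which is impossible.

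So $\Gamma$ maps to an infinite irreducible subgroup of the mapping class group of the sphere with $n+1$ punctures. Every such subgroup contains a pseudo-Anosov element [Iva]. For such a $\gamma$, the manifold $M_\gamma$ is hyperbolic, while the Alexander norm vanishes on the span of the classes dual to $s_1,\dots,s_k$. ∎

### 4.1 What would give a kernel element

Deleting the strands $s_i$ sends each $P_i$ to the identity. It therefore defines a homomorphism $\Gamma\to P_{n-k}$ taking $\gamma$ to $\gamma_0$. *If this homomorphism is not injective, the Gassner representation is not faithful.*

Indeed, if $\gamma_0$ is trivial then $G(\gamma)$ is unipotent. Put $t_j=e^{i\theta_j}$ with all $\theta_j$ small and positive. Since
$$\frac1{1-t_j}=\frac12+\frac i2\cot\frac{\theta_j}2,$$
the Hermitian form $-i\langle\cdot,\cdot\rangle$ is positive definite on $V$. So $G(\gamma)$ is unitary as well as unipotent, and equals the identity. This holds on an open subset of the torus, hence identically.

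I do not know whether the homomorphism is injective.

## 5 Example of a specific 4-strand braid

### 5.1 Braids around a distinguished strand

Put a strand $s$ in position $0$ and further strands in positions $1,\dots,m$. In this section, $\sigma_i$ crosses positions $i$ and $i+1$. Define
$$\tau=\sigma_{m-1}\cdots\sigma_1\sigma_0^2 .$$
If the $m$ punctures are drawn on a circle centered at $s$, then $\tau$ is the rotation taking each position to the next.

Use the entries $(W_1,\dots,W_m)$ in positions $1,\dots,m$ as coordinates on $V$. Let $x$ be the strand in position $m$. In $\tau$, every other strand first passes in front of $x$. Because the entries have sum zero, this multiplies the entry of every strand by $x$. Then $x$ passes in front of $s$. Thus
$$\tau(W_1,\dots,W_m)=x\,(sW_m,W_1,\dots,W_{m-1}). \tag{6}$$

A word in $\sigma_1^{\pm1},\dots,\sigma_{m-1}^{\pm1}$ and positive powers of $\tau$ therefore has a matrix that is polynomial in $s$. At $s=0$, the effect of $\tau$ is to discard the last strand and bring an idle strand into position $1$.

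### 5.2 The braid

Take $m=3$, and set
$$R_\pm=\sigma_1\sigma_2^{\pm2}\tau,\qquad L=\sigma_1^{-2}\sigma_2^{-1}\tau,\qquad \gamma=\sigma_2^{-1}\,(R_-LR_+L)^2\,\sigma_2\tau .$$

I will compute the action of $\gamma$ at $s=0$. For later use, denote by $x'$ the variable of the idle strand that enters when $x$ is discarded. For the braid $\gamma$ itself, $x'=x$.

Write $(c\,|\,a,b)$ when the strands in positions $1,2,3$ are $c,a,b$, with $c$ idle and $W_a,W_b\neq0$. Put
$$\rho=(b-1)W_a/W_b .$$
Rules (1) and (6) give the following table. The new entries are listed up to a common nonzero factor.

| word | new order | new entries in positions 2, 3 | factor multiplying $\rho$ |
|---|---|---|---|
| $R_+$ | $(b'\mid a,c)$ | $W_a,\ (1-c)W_b$ | $1/(1-b)$ |
| $R_-$ | $(b'\mid a,c)$ | $W_a,\ b^{-1}(1-c^{-1})W_b$ | $bc/(b-1)$ |
| $L$ | $(a'\mid c,b)$ | $(1-c^{-1})W_a,\ W_b$ | $1-c^{-1}$ |

So $R_-LR_+L$ passes through
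$$(c\,|\,a,b)\to(b'\,|\,a,c)\to(a'\,|\,b',c)\to(c'\,|\,b',a')\to(b''\,|\,c',a').$$
It multiplies $\rho$ by $-f(b)f(c)$, where
$$f(x)=\frac{1-(x')^{-1}}{1-x^{-1}} .$$

Let $e_3=(0,0,1)$. The first letter $\sigma_2^{-1}$ of $\gamma$ takes $e_3$ to a vector with $\rho=1$. Name the strands at that moment $(c\,|\,a,b)$. After the two middle blocks,
$$\rho=f(b)f(c)f(a')f(b''). \tag{7}$$
The last $\sigma_2$ puts $(1-\rho)$ times the old third entry into position $2$. The last $\tau$ moves this entry to position $3$ and leaves zeros in the other two positions. Hence
$$\gamma\, e_3=\lambda(1-\rho)\,e_3\qquad\text{with }\lambda\ne0. \tag{8}$$
Moreover, $\gamma$ sends every vector to a multiple of $e_3$, because position $1$ is idle just before the final $\sigma_2\tau$.

*Proof of Theorem 1.4.* Consider the double cover of the disc branched over $s$. It has one puncture $\tilde s$ over $s$, and six others. In the circular picture, $\sigma_i$ lifts to $\sigma_i\sigma_{i+3}$ for $i=1,2$, and $\tau$ lifts to the corresponding rotation for $m=6$. Choose a power $\delta=\gamma^N$, with $N\ge2$, whose lift $\tilde\delta$ is pure. Then $\delta$ is pure, and $M_{\tilde\delta}$ double covers $M_\delta$.

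For $\delta$ we have $f=1$, so $\rho=1$ in (8). Thus $\gamma^2$ acts as zero at $s=0$, and (2) gives
$$\Delta_{M_\delta}\equiv w^3\pmod s. \tag{9}$$

Now consider $\tilde\delta$ at $\tilde s=0$. By (6), the first three coordinates evolve independently of the last three. Up to scalars they evolve as above, except that $x'$ is now the *other* lift of the strand covered by $x$. So $x''=x$ and $f(x')=1/f(x)$, and (7) becomes
$$\rho=f(b)^2f(c)/f(a).$$
This is not $1$, since the six variables $a,a',b,b',c,c'$ are independent. Applying (8) to each of the $N$ copies of $\gamma$ shows that $G(\tilde\delta)$ has a nonzero eigenvalue at $\tilde s=0$. Therefore
$$\Delta_{M_{\tilde\delta}}\not\equiv w^6\pmod{\tilde s}. \tag{10}$$

For any pure braid, the highest power of $w$ is the only monomial of (2) on which $\psi$ is maximal. The open cone over $F_A$ thus consists of the classes that attain their maximum on this monomial alone. Let $\phi\in H^1(M_\delta)$ take the value $-1$ on $s$ and $0$ on the other basis elements. By (9), $\phi$ lies in the open cone over $F_A$.

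Suppose that $F_T=F_A$. Then every class on the segment from $\psi$ to $\phi$ is represented by a nonsingular closed 1-form, and the same is true of its pullback to $M_{\tilde\delta}$. By connectedness, the pulled-back segment lies in the open cone over the fibered face of $\tilde\delta$. By Theorem 1.2, it lies in the open cone over the corresponding Alexander face.

The pullback of $\phi$ is $-2$ on $\tilde s$ and $0$ on the other basis elements. So $w^6$ is the only monomial of $\Delta_{M_{\tilde\delta}}$ not divisible by $\tilde s$. This contradicts (10), and proves the theorem for $n=4$.

For $n>4$, replace one strand other than $s$ by a cable of $n-3$ parallel strands. The sum-zero vectors supported on the cable form an invariant subspace. The braid acts there by a monomial whose $s$-exponent is the linking number of the cable with $s$. This exponent is positive, because every strand is carried around $s$ by some $\tau$.

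By the cable rule, the action on the quotient is $G(\delta)$ with one variable replaced by a product of new variables. The same description holds in the double cover, where there are two cables and the corresponding exponents are nonnegative. So (9) and (10) persist with the appropriate powers of $w$, and the argument above applies unchanged. ∎
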